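\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand\R{\mathbb{R}}
\newcommand\x{\mathbf{x}}
\newcommand\diag{\operatorname{diag}}
\newcommand\conv{\operatorname{conv}}
\newcommand\Var{\operatorname{Var}}

\begin{document}

\title{Exact Criteria for Symmetric Quadratic Moment Problems and Quantum Entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study moments of degree at most two of symmetric measures on a product of $n$ unit balls in $\R^d$. For $d=3$ these are the collective spin moments of separable states of $n$ qubits. Blekherman and Madhusudhana gave a necessary condition and a sufficient condition for membership in the moment cone, separated by a factor $n/(n-1)$. We give one condition that is both necessary and sufficient, for all $n$ and $d$. Its size does not depend on $n$, and it involves $d$ integers obtained by rounding explicit functions of the first moments. The proof rests on a sharp degree principle: each polynomial in the dual space attains its minimum at a point with at most three distinct vectors, whose multiplicities are given by a formula. The previous bound was $2d$ vectors. It follows that nonnegativity can be decided in time polynomial in $d$ and $\log n$. The factor $n/(n-1)$ can also be replaced by $1+\varepsilon$, for any $\varepsilon>0$, using a linear matrix inequality of size $O(d^2/\varepsilon^2)$, whereas no inequality of bounded size achieves $1+1/(4n)$ for all $n$. For an odd number of unpolarized qubits we find a complete set of spin squeezing inequalities in closed form.
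\end{abstract}

\maketitle

\section{Introduction}

The state of a qubit is described by its Bloch vector, a point of the unit ball in $\R^3$. A state of $n$ qubits is \emph{separable} if it is a mixture of product states, and \emph{entangled} otherwise. A separable state therefore comes from a probability measure on a product of $n$ balls. In experiments with large ensembles one usually knows only the means and variances of the three components of the total spin. These data prove entanglement exactly when no such measure reproduces them, so their interpretation is a truncated moment problem.

The spin squeezing inequalities of T\'oth, Knapp, G\"uhne and Briegel \cite{TKGB1,TKGB2} solve this problem in the limit of large $n$. Blekherman and Madhusudhana \cite{BM} obtained them from sums of squares, for balls of any dimension, and bounded their error. Here we solve the problem for every finite $n$.

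\subsection{Problem Statement and Results}

We follow the notation of \cite{BM}. Let $n\ge2$, let $D^d$ be the closed unit ball in $\R^d$, and let $K_n^d=(D^d)^n$. A point of $K_n^d$ is written $\x=(x_1,\dots,x_n)$, with $x_i=(\xi_{i,1},\dots,\xi_{i,d})$. The space $V_{n,d}$ consists of the polynomials
\[
Q=A_0+\sum_{\alpha=1}^dA_\alpha s_\alpha+\sum_{\alpha=1}^dA_{\alpha\alpha}s_{\alpha\alpha},
\qquad s_\alpha=\sum_i\xi_{i,\alpha},\qquad s_{\alpha\alpha}=\sum_{i\ne j}\xi_{i,\alpha}\xi_{j,\alpha}.
\]
We write $\min Q$ for the minimum of $Q$ on $K_n^d$, and $P_{n,d}$ for the cone of all $Q$ with $\min Q\ge0$. Put $\Phi(\x)=(1,s_\alpha(\x),s_{\alpha\alpha}(\x))\in\R^{2d+1}$. The \emph{moment cone} $C_{n,d}$ consists of the vectors $z=(z_0,z_\alpha,z_{\alpha\alpha})=\int\Phi\,d\mu$, where $\mu$ is a measure on $K_n^d$ invariant under permutations of the $x_i$. It is the conical hull of $\Phi(K_n^d)$. It is closed, and it is dual to $P_{n,d}$ under the pairing determined by $\langle\Phi(\x),Q\rangle=Q(\x)$.

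The main theorem of \cite{BM} states that every nonzero $z\in C_{n,d}$ satisfies
\begin{equation}\label{eq:BM}
z_0>0\quad\text{and}\quad\sum_{\alpha=1}^d\max\left\{\frac{z_0z_{\alpha\alpha}}{n-1},\frac{z_\alpha^2}{n}\right\}\le z_0^2+\sum_{\alpha=1}^d\frac{z_0z_{\alpha\alpha}}{n},
\end{equation}
and that \eqref{eq:BM} in turn implies $(\frac n{n-1}z_0,z_\alpha,z_{\alpha\alpha})\in C_{n,d}$. Condition \eqref{eq:BM} can be expressed by a linear matrix inequality (LMI) of size $2d+2$. Throughout, LMI descriptions may use auxiliary variables.

Our main result removes the gap between the two conditions. For $0\le k\le n-1$ let
\[
F_k=\{(\underbrace{u,\dots,u}_{k},\,v,\,\underbrace{w,\dots,w}_{n-1-k}):\ u,v,w\in D^d\}\subseteq K_n^d,
\]
and for $q\in\R^d$ with $\|q\|<1$ let
\[
\kappa_\alpha(q)=\frac n2\left(1+\frac{q_\alpha}{\sqrt{1-\sum_{\beta\ne\alpha}q_\beta^2}}\right)\in(0,n).
\]
For $z_0>0$ put $m=(z_1,\dots,z_d)/(nz_0)$. If $\|m\|\ge1$, then $z\in C_{n,d}$ only in the trivial case $\|m\|=1$, $z=z_0\Phi(m,\dots,m)$. The next theorem covers all other cases.

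\begin{thm*}[Theorem \ref{thm:moment} and Corollary \ref{cor:moment}]
Let $z_0>0$ and $\|m\|<1$, and put $k_\alpha=\lfloor\kappa_\alpha(m)\rfloor$. Then $z\in C_{n,d}$ if and only if $z$ is a nonnegative combination of $2d+1$ vectors from $\Phi(F_{k_1}\cup\dots\cup F_{k_d})$. In particular, membership is decided by the signs of finitely many polynomials in $(z,n,k_1,\dots,k_d)$, and these polynomials depend only on $d$.
\end{thm*}

We derive this from an exact description of the dual cone. In Section \ref{sec:exact} we attach to each $Q\in V_{n,d}$ an explicit integer $k(Q)$, its \emph{index}.

\begin{thm*}[Theorems \ref{thm:three} and \ref{thm:sos}, Corollary \ref{cor:poly}]
Every $Q\in V_{n,d}$ attains its minimum on $F_{k(Q)}$. Moreover, $Q\in P_{n,d}$ if and only if an explicit LMI of size $3d-2$ in three nonnegative unknowns is feasible for every value of a parameter $t\in(-1,1)^3$. For rational $Q$ this can be decided in time polynomial in $d$, $\log n$ and the bit size of $Q$.
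\end{thm*}

Three distinct vectors are necessary whenever $n\ge3$ and $d\ge2$ (Remark \ref{rem:sharp}). If one insists on a single LMI, the factor $n/(n-1)$ can be brought arbitrarily close to $1$, although the size must then grow.

\begin{thm*}[Theorem \ref{thm:lmi} and Proposition \ref{prop:lower}]
For all $n,d$ and $0<\varepsilon\le1$ there is a cone $C'\supseteq C_{n,d}$, described by an LMI of size $O(d^2/\varepsilon^2)$, such that $((1+\varepsilon)z_0,z_\alpha,z_{\alpha\alpha})\in C_{n,d}$ for all $z\in C'$. The implied constant is absolute. For $\varepsilon\le1/(4n)$, the size of any such LMI tends to infinity with $n$.
\end{thm*}

So no LMI of size independent of $n$ describes $C_{n,d}$ exactly. We do not decide whether an exact LMI of size depending on $n$ exists for all $n$ and $d$, and we do not claim that the bound $d^2/\varepsilon^2$ is optimal. Our exact criterion is an explicit finite polynomial system. We reduce it to inequalities in closed form only when the first moments vanish.

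\subsection{Relation to previous work}

The numbers $\kappa_\alpha(m)$ appear, for $d=3$, in \cite[Observation 2]{TKGB2}. It is shown there that \eqref{eq:BM} is sufficient when they are all integers, and that in general the vertices of the polytope cut out by \eqref{eq:BM} for fixed $m$ are close to separable points. The two-valued points $b(q)$ used below come from that argument, and a variant is used in \cite{BM}. Later work extends asymptotic completeness to other observables \cite{VGT} and compares the inequalities numerically with separability at small $n$ \cite{MUGV}. Exact separable energy minima for ferromagnetic couplings, and over mixtures of identical product states, are studied in \cite{TP}. On the complete graph these involve only points with $x_1=\dots=x_n$. General semidefinite hierarchies for separability are treated as moment problems in \cite{BBG}.

Our result on three vectors is a degree principle in the sense of \cite{Tim,Rie,GRW}. For $V_{n,d}$ the best earlier bound we know is $2d$ vectors \cite{BM}, which leaves $O(n^{2d-1})$ choices of multiplicities to examine. We start from the same Lagrange equations as \cite{BM}. The additional ingredients are second order conditions in auxiliary dimensions, and a deformation that determines the multiplicities. The use of the secular function in Lemma \ref{lem:equal} is modelled on Mart\'{\i}nez's analysis of local minima on spheres \cite{Mar}.

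Section \ref{sec:exact} proves the degree principle, and Section \ref{sec:sos} turns it into sum of squares certificates. Section \ref{sec:moments} contains the criteria for moments. Section \ref{sec:phys} applies them to qubits.

\section{Exact Results}\label{sec:exact}

Write $a=(A_1,\dots,A_d)$, $\lambda_\alpha=A_{\alpha\alpha}$ and $\Lambda=\diag(\lambda_1,\dots,\lambda_d)$. With $s=\sum_ix_i$ we have
\begin{equation}\label{eq:Q}
Q(\x)=A_0+a\cdot s+s^T\Lambda s-\sum_ix_i^T\Lambda x_i .
\end{equation}
After relabeling the coordinates, we assume from now on that \emph{$\lambda_1$ is the largest of the $\lambda_\alpha$}. Put $G=\lambda_1I+(n-1)\Lambda$. We call $Q$ \emph{frustrated} if
\[
G\succ0\qquad\text{and}\qquad p=-\tfrac12G^{-1}a\quad\text{satisfies}\quad\|p\|<1.
\]
In this case $\lambda_1>0$, and the \emph{index} of $Q$ is $k(Q)=\lfloor\kappa_1(p)\rfloor$. If $Q$ is not frustrated we set $k(Q)=0$.

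Since $Q$ is affine in each $x_i$, it has a minimizer consisting of unit vectors. We call such a point a \emph{unit minimizer}.

\subsection{One Dimensional Case $d=1$}
On $\{\pm1\}^n$ we have $Q=A_0+A_1s_1+\lambda_1(s_1^2-n)$. If $Q$ is frustrated, this equals $\lambda_1(s_1-np)^2$ plus a constant. A point with $j$ entries $+1$ has $s_1=2j-n$, while $np=2\kappa_1(p)-n$. So the best $j$ is $k(Q)$ or $k(Q)+1$, and both choices lie in $F_{k(Q)}$. We will see that the same rounding works in every dimension, provided that one vector is left free.

\subsection{General Dimension}
Let $\bar x=s/n$. For $c\in\R$ put $G_c=cI+(n-1)\Lambda$. If $G_cq=-a/2$, then completing the square in \eqref{eq:Q} gives
\begin{multline}\label{eq:id}
Q(\x)=A_0-nc-nq^TG_cq+c\sum_i(1-\|x_i\|^2)\\
+n(\bar x-q)^TG_c(\bar x-q)+\sum_i(x_i-\bar x)^T(cI-\Lambda)(x_i-\bar x).
\end{multline}
Let $\Sigma_{n,d}$ be the cone of polynomials in $V_{n,d}$ that are sums of squares of affine functions plus nonnegative multiples of the $1-\|x_i\|^2$. We call a point $(q,\dots,q)$ \emph{constant}. Constant points lie in every $F_k$.

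\begin{lemma}\label{lem:easy}
If $Q$ is not frustrated, then $Q$ has a constant minimizer and $Q-\min Q\in\Sigma_{n,d}$. If in addition $G$ is invertible, all minimizers are constant.
\end{lemma}

\begin{proof}
Let $q$ minimize $a\cdot q+(n-1)q^T\Lambda q$ on $D^d$. By the optimality conditions for a quadratic on a ball \cite{MS}, there is $c\ge0$ with $G_c\succeq0$, $G_cq=-a/2$ and $c(1-\|q\|^2)=0$. If $c<\lambda_1$, then $G\succ0$ and $\|p\|=\|G^{-1}G_cq\|<1$, so $Q$ is frustrated. Hence $c\ge\lambda_1$. The last three terms of \eqref{eq:id} are then nonnegative on $K_n^d$ and vanish at $(q,\dots,q)$, which proves the first claim.

If $c>\lambda_1$, the last term vanishes only at constant points. If $c=\lambda_1$ and $G$ is invertible, then $G\succ0$, so $c>0$ and $\|q\|=1$. Every minimizer has $\bar x=q$, and this forces $x_i=q$ for all $i$.
\end{proof}

For frustrated $Q$ we use \eqref{eq:id} with $c=\lambda_1$ and $q=p$, and write $E=A_0-n\lambda_1-np^TGp$.

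It is convenient to enlarge every coordinate except the first. Let $\mathbb E=E_1\oplus\dots\oplus E_d$ be an orthogonal sum with $\dim E_1=1$ and $\dim E_\alpha=4$ for $\alpha\ge2$. Choose unit vectors $e_\alpha\in E_\alpha$ and identify their span with $\R^d$. Let $\Lambda$ act on $E_\alpha$ as $\lambda_\alpha$. Then \eqref{eq:Q} defines a polynomial $\tilde Q$ on the product of $n$ unit balls of $\mathbb E$, again affine in each $x_i$.

At a unit minimizer of $Q$ or of $\tilde Q$ there are Lagrange multipliers $\mu_i$ with
\begin{equation}\label{eq:first}
(\mu_iI-\Lambda)x_i=R,\qquad\text{where } R=-\tfrac12a-\Lambda s .
\end{equation}
The second order condition on the product of spheres reads
\begin{equation}\label{eq:second}
\Big(\sum_i\delta_i\Big)^T\Lambda\Big(\sum_i\delta_i\Big)+\sum_i\delta_i^T(\mu_iI-\Lambda)\delta_i\ge0\qquad\text{whenever }\delta_i\perp x_i\text{ for all }i.
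\end{equation}
We call $Q$ \emph{generic} if $\lambda_1>\dots>\lambda_d$ and all $A_\alpha$ are nonzero. We need three lemmas, whose proofs are given after the theorem. In the second and third we assume $d\ge2$.

\begin{lemma}\label{lem:lift}
We have $\min\tilde Q=\min Q$. If $Q$ is generic, then at each unit minimizer of $Q$, and for each $\alpha\ge2$:
\begin{enumerate}
\item[(a)] $\mu_i=\lambda_\alpha$ holds for at most one $i$;
\item[(b)] $\sum_i(\mu_i-\lambda_\alpha)c_i^2\ge0$ whenever $\sum_ic_i=0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:equal}
Let $\x$ be a unit minimizer of a generic $Q$.
\begin{enumerate}
\item[(a)] If $R_1\ne0$, then no $\xi_{i,1}$ vanishes. The vectors with $R_1\xi_{i,1}>0$ are equal, and among the other vectors all but at most one are equal.
\item[(b)] If $R_1=0$, then at most one $\xi_{i,1}$ vanishes. The vectors with $\xi_{i,1}>0$ are equal, and so are the vectors with $\xi_{i,1}<0$.
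\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:sign}
Let $\x$ be a unit minimizer of a generic frustrated $Q$. If $\sigma\in\{\pm1\}^n$ has $j$ entries $+1$, then
\[
\big(j-\kappa_1(p)\big)\Big(\sum_i\sigma_i|\xi_{i,1}|-np_1\Big)\ge0.
\]
\end{lemma}

\begin{theorem}\label{thm:three}
Every $Q\in V_{n,d}$ attains its minimum on $K_n^d$ at a point of $F_{k(Q)}$. If $Q$ is frustrated, this point can be chosen to consist of unit vectors.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:easy} and the case $d=1$, we may assume that $Q$ is frustrated and $d\ge2$. Put $k=k(Q)$ and $l=n-1-k$. We may use $A_0$, the $\lambda_\alpha$ and $p$ as parameters for $Q$, and $\kappa_1(p)$ is strictly increasing in $p_1$. Hence $Q$ is a limit of generic frustrated polynomials with $k<\kappa_1(p)<k+1$. By compactness it suffices to treat these.

Let $\x$ be a unit minimizer, and let $n_+$ and $n_-$ count its positive and negative first coordinates. Lemma \ref{lem:equal} gives $n_++n_-\ge n-1$. Write $x_i'$ and $p'$ for the vectors formed by coordinates $2,\dots,d$. On unit vectors, \eqref{eq:id} becomes
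\begin{equation}\label{eq:split}
Q=E+\lambda_1(s_1-np_1)^2+T(x_1'-p',\dots,x_n'-p'),
\end{equation}
where $T$ is a positive definite quadratic form.

Suppose that $n_+<k$. Then $n_-\ge1$. Change the sign of one negative first coordinate. This strictly increases $s_1$, and by Lemma \ref{lem:sign} with $j=n_++1\le k$ the new value is at most $np_1$. By \eqref{eq:split} the value of $Q$ decreases, which is impossible. Thus $n_+\ge k$, and symmetrically $n_-\ge l$.

If $R_1=0$, Lemma \ref{lem:equal}(b) now shows that a permutation of $\x$ lies in $F_k$. Otherwise we use $R_1=\lambda_1(np_1-s_1)$. If $R_1>0$, Lemma \ref{lem:sign} applied to the actual signs gives $n_+\le\kappa_1(p)$, so $n_+=k$. By Lemma \ref{lem:equal}(a) these $k$ vectors are equal, and $l$ of the remaining $l+1$ vectors are equal. If $R_1<0$, we find in the same way that $n_-=l$, that these $l$ vectors are equal, and that $k$ of the others are equal. In both cases a permutation of $\x$ lies in $F_k$.
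\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lift}]
Both minima are continuous in $Q$, so we may assume that $Q$ is generic. Let $\x$ be a unit minimizer of $\tilde Q$. Fix $\alpha\ge2$, let $\pi$ be the orthogonal projection onto $E_\alpha$, and let $J=\{i:\mu_i=\lambda_\alpha\}$.

Suppose that $|J|\ge2$. By \eqref{eq:first} we have $\pi R=0$. Therefore $\pi x_i=0$ for $i\notin J$, and $\lambda_\alpha\pi s=-\frac12A_\alpha e_\alpha\ne0$. It follows that $y=\pi x_i+\pi x_j\ne0$ for some distinct $i,j\in J$. Again by \eqref{eq:first}, $x_i-x_j\in E_\alpha$. So $x_i$ and $x_j$ have the same first coordinate $\xi$, and $\|\pi x_i\|=\|\pi x_j\|$. The latter gives $y\cdot x_i=y\cdot x_j=\|y\|^2/2$. Thus $h=e_1-2\xi y/\|y\|^2$ is orthogonal to $x_i$ and $x_j$. Taking $\delta_i=h$, $\delta_j=-h$ and all other $\delta$'s zero in \eqref{eq:second}, we get $2(\lambda_\alpha-\lambda_1)\ge0$, a contradiction. Hence $|J|\le1$.

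Now let $f\in E_\alpha$ be a unit vector orthogonal to $e_\alpha$, and put $\eta_i=f\cdot x_i$ and $\xi_i=e_\alpha\cdot x_i$. Equation \eqref{eq:first} gives
\[
(\mu_i-\lambda_\alpha)\eta_i=-\lambda_\alpha\sum_j\eta_j,\qquad(\mu_i-\lambda_\alpha)\xi_i=-\frac{A_\alpha}2-\lambda_\alpha\sum_j\xi_j.
\]
Computing $\sum_i(\mu_i-\lambda_\alpha)\xi_i\eta_i$ from each equation, we find $A_\alpha\sum_j\eta_j=0$. So $\eta$ has sum zero, and by the first equation it is supported on $J$. Therefore $\eta=0$.

This shows that all $x_i$ lie in $\R^d$, so $\min\tilde Q=\min Q$. Consequently every unit minimizer of $Q$ also minimizes $\tilde Q$, with the same multipliers. We have proved (a) for such points, and (b) is \eqref{eq:second} with $\delta_i=c_if$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:equal}]
(a) Since $(\mu_i-\lambda_1)\xi_{i,1}=R_1\neq0$, no $\xi_{i,1}$ vanishes, no $\mu_i$ equals $\lambda_1$, and $R_1\xi_{i,1}>0$ exactly when $\mu_i>\lambda_1$. By \eqref{eq:first} and Lemma \ref{lem:lift}(a), vectors with equal multipliers are equal. The secular function
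\[
\phi(\mu)=\sum_\alpha\frac{R_\alpha^2}{(\mu-\lambda_\alpha)^2}
\]
equals $1$ at each multiplier that is not an eigenvalue of $\Lambda$. It is strictly decreasing on $(\lambda_1,\infty)$, so the vectors with $\mu_i>\lambda_1$ are equal.

Next we show that the multipliers below $\lambda_1$ take at most two values. Suppose, after renumbering, that $\lambda_1>\mu_1>\mu_2>\mu_3$. The numbers
\[
T_\alpha=(\mu_2-\mu_3)\xi_{1,\alpha}^2-(\mu_1-\mu_3)\xi_{2,\alpha}^2+(\mu_1-\mu_2)\xi_{3,\alpha}^2
\]
have sum zero, because the $x_i$ are unit vectors. Fix $\alpha$ and put $\nu_i=\mu_i-\lambda_\alpha$. If $\nu_1\nu_2\nu_3\ne0$, then $\xi_{i,\alpha}=R_\alpha/\nu_i$ and
\[
T_\alpha=(\mu_1-\mu_2)(\mu_1-\mu_3)(\mu_2-\mu_3)\,R_\alpha^2\,\frac{\nu_1\nu_2+\nu_1\nu_3+\nu_2\nu_3}{(\nu_1\nu_2\nu_3)^2}.
\]
For $\alpha=1$ all three $\nu_i$ are negative, so $T_1>0$. For $\alpha\ge2$ the numerator is the determinant of the form $\nu_1c_1^2+\nu_2c_2^2+\nu_3(c_1+c_2)^2$. This form is positive semidefinite by Lemma \ref{lem:lift}(b), so $T_\alpha\ge0$. If $\nu_1\nu_2\nu_3=0$, then $\alpha\ge2$, and the same lemma gives $\nu_2+\nu_3\ge0$. Hence $\nu_2>\nu_3=0$, so $R_\alpha=0$ and $\xi_{2,\alpha}=0$, and again $T_\alpha\ge0$. Thus $\sum_\alpha T_\alpha>0$, a contradiction.

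It remains to show that if two values $\mu'<\mu''<\lambda_1$ occur, then $\mu'$ occurs only once. Suppose that $\mu_i=\mu_j=\mu'$ with $i\ne j$, and let $y=x_i=x_j$. Lemma \ref{lem:lift} gives $\mu'>\lambda_2$. The function $\phi$ is strictly convex on $(\lambda_2,\lambda_1)$ and $\phi(\mu')=\phi(\mu'')$, so $\phi'(\mu')<0$. With $B=\mu'I-\Lambda$, this says that $\theta=y^TB^{-1}y=-\frac12\phi'(\mu')$ is positive. The vector $h=e_1-(y_1/\theta)B^{-1}y$ is orthogonal to $y$, and
\[
h^TBh=\mu'-\lambda_1-y_1^2/\theta<0.
\]
This contradicts \eqref{eq:second} with $\delta_i=h$ and $\delta_j=-h$.

(b) Here $\lambda_1s_1=-A_1/2\ne0$, so some first coordinate is nonzero. A vector with nonzero first coordinate has multiplier $\lambda_1$. It therefore equals $(\pm\sqrt{1-\|q'\|^2},q')$, where $q'=(R_\alpha/(\lambda_1-\lambda_\alpha))_{\alpha\ge2}$ and $\|q'\|<1$. If $\xi_{i,1}=0$, then $\mu_i<\lambda_1$, since otherwise \eqref{eq:first} would give $\|x_i\|\le\|q'\|<1$. Two such indices $i,j$ would contradict \eqref{eq:second} with $\delta_i=e_1$ and $\delta_j=-e_1$.
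\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sign}]
For $0\le\tau\le1$ define a point $\x(\tau)$ consisting of unit vectors by
\[
x_i'(\tau)=(1-\tau)x_i'+\tau p',\qquad\xi_{i,1}(\tau)=\sigma_i\sqrt{1-\|x_i'(\tau)\|^2},
\]
and put $f(\tau)=s_1(\x(\tau))-np_1$. Then
\[
f(0)=\sum_i\sigma_i|\xi_{i,1}|-np_1,\qquad f(1)=2\big(j-\kappa_1(p)\big)\sqrt{1-\|p'\|^2}.
\]
Let $T_0$ be the last term of \eqref{eq:split} at $\x$. If $T_0=0$, then $x_i'=p'$ for all $i$ and $f$ is constant. If $T_0>0$, then $f$ has no zero in $(0,1)$, because at such a zero \eqref{eq:split} would give $Q(\x(\tau))=E+(1-\tau)^2T_0<Q(\x)$. In either case $f(0)f(1)\ge0$.
\end{proof}

\begin{remark}\label{rem:sharp}
Two distinct vectors do not suffice for any $n\ge3$ and $d\ge2$. For $y\in\R^d$ the polynomial $Q_y=\|s-y\|^2+\sum_i(1-\|x_i\|^2)$ lies in $P_{n,d}$. Its zeros are the $n$-tuples of unit vectors with sum $y$. If such a tuple takes only two values, with multiplicities $j$ and $n-j$, then $|2j-n|\le\|y\|$.

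For odd $n$, it follows that $Q_0$ has no two-valued zero, although it vanishes at the vertices of a regular $n$-gon. For even $n$, every two-valued zero of $Q_{e_1}$ has $j=n/2$. Its first coordinates all equal $1/n$, so $s_{11}=1-1/n$. On the other hand, take $n/2$ copies of $u=(e_1+\sqrt3e_2)/2$, together with $n/2-1$ copies of $-u$ and one copy of $e_1-u$. This is a zero with $s_{11}=1-n/4$. In both cases the two-valued points generate a proper closed subcone of $C_{n,d}$.
\end{remark}

\begin{remark}\label{rem:rot}
Theorem \ref{thm:three} extends to \eqref{eq:Q} with an arbitrary symmetric matrix $\Lambda$, since a rotation diagonalizes $\Lambda$ and preserves each $F_k$. Hence the sets $F_k$ also generate the larger moment cone that includes the mixed moments $\sum_{i\ne j}\xi_{i,\alpha}\xi_{j,\beta}$.
\end{remark}

\section{Sum of Squares Certificates for Nonnegative Polynomials}\label{sec:sos}

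Lemma \ref{lem:lift} implies that the first sum of squares relaxation loses nothing in coordinates $2,\dots,d$. We now make this precise. Fix $k$ and put
\[
\omega=(k,\,1,\,n-1-k)^T,\qquad W=\omega\omega^T-\diag(\omega),\qquad y_\alpha=(u_\alpha,v_\alpha,w_\alpha)^T.
\]
The restriction of $Q$ to $F_k$ is
\begin{equation}\label{eq:Qk}
Q_k(u,v,w)=A_0+\sum_{\alpha=1}^d\left(A_\alpha\,\omega^Ty_\alpha+\lambda_\alpha\,y_\alpha^TWy_\alpha\right).
\end{equation}
Consider linear functionals $\ell$ on polynomials of degree at most two in $(u,v,w)$. We call $\ell$ \emph{admissible} if it is nonnegative on squares of affine functions and on $1-\|u\|^2$, $1-\|v\|^2$ and $1-\|w\|^2$. This is an LMI of size $3d+4$, and $\ell(1)>0$ unless $\ell=0$. When $\ell(1)=1$ we write $\Var f=\ell(f^2)-\ell(f)^2\ge0$ for affine $f$. Put $\lambda_1^+=\max(\lambda_1,0)$.

\begin{lemma}\label{lem:var}
If $\ell$ is admissible and $\ell(1)=1$, then
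\[
\ell(Q_k)\ge\min Q-\lambda_1^+\big(k\Var u_1+\Var v_1+(n-1-k)\Var w_1\big).
\]
\end{lemma}

\begin{proof}
If $\lambda_1\le0$, this follows from Lemma \ref{lem:easy}. Let $\lambda_1>0$. For $\alpha\ge2$, the moment matrix of $\ell$ on $(1,u_\alpha,v_\alpha,w_\alpha)$ is positive semidefinite with corner entry $1$. So it is the Gram matrix of $e_\alpha$ and three further vectors in $E_\alpha$. Take these as the $E_\alpha$-components of $\tilde u,\tilde v,\tilde w\in\mathbb E$, and take $\ell(u_1),\ell(v_1),\ell(w_1)$ as the first coordinates. Then $\|\tilde u\|^2=\ell(\|u\|^2)-\Var u_1\le1$, and likewise for $\tilde v$ and $\tilde w$. At the point with these vectors and multiplicities $\omega$, the value of $\tilde Q$ is
\[
\ell(Q_k)-\lambda_1\Var(\omega^Ty_1)+\lambda_1\big(k\Var u_1+\Var v_1+(n-1-k)\Var w_1\big).
\]
By Lemma \ref{lem:lift} this is at least $\min Q$.
\end{proof}

\begin{theorem}\label{thm:sos}
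Let $k=k(Q)$. Then $Q\in P_{n,d}$ if and only if for every $t\in(-1,1)^3$ there is $M=\diag(\mu_1,\mu_2,\mu_3)\succeq0$ such that
\[
\begin{bmatrix}
A_0+A_1\omega^Tt+\lambda_1t^TWt-\sum_{i=1}^3\mu_i(1-t_i^2)&\frac12A_2\omega^T&\cdots&\frac12A_d\omega^T\\
\frac12A_2\omega&\lambda_2W+M&&0\\
\vdots&&\ddots&\\
\frac12A_d\omega&0&&\lambda_dW+M
\end{bmatrix}\succeq0.
\]
\end{theorem}

\begin{proof}
The matrix represents the quadratic polynomial
\[
Q_k-\mu_1(1-\|u\|^2)-\mu_2(1-\|v\|^2)-\mu_3(1-\|w\|^2)
\]
in $y_2,\dots,y_d$, after the substitution $y_1=t$. If the condition holds, then by continuity $Q\ge0$ on $F_k$, and Theorem \ref{thm:three} gives $Q\in P_{n,d}$.

Conversely, let $Q\in P_{n,d}$ and fix $t$. Minimize $\ell(Q_k)$ over admissible functionals with $\ell(1)=1$ that factor through the substitution $y_1=t$. This is a semidefinite program in the moments of $y_2,\dots,y_d$. It is strictly feasible because $|t_i|<1$, and its value is nonnegative by Lemma \ref{lem:var}. By strong duality \cite{BPT} the dual optimum is attained and nonnegative, which gives $M$.
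\end{proof}

\begin{cor}\label{cor:poly}
For rational $Q$, membership in $P_{n,d}$ can be decided in time polynomial in $d$, $\log n$ and the bit size of $Q$. The weak membership problem for the section $z_0=1$ of $C_{n,d}$ is also solvable in polynomial time.
\end{cor}

\begin{proof}
The index is found by binary search in rational arithmetic. A symmetric matrix is positive semidefinite exactly when the elementary symmetric functions of its eigenvalues are nonnegative. For the matrix of Theorem \ref{thm:sos} these are $3d-2$ polynomials of degree $O(d)$ in the six variables $t,\mu$, and they can be computed by interpolation. First order sentences over $\R$ in a fixed number of variables are decidable in polynomial time \cite{Ren}.

The section $z_0=1$ lies in a ball of radius $2n^2$ about the origin. It contains the unit cross-polytope, as one sees from the points $\pm(e_\alpha,0,\dots,0)$ and $\pm(e_\alpha,\pm e_\alpha,0,\dots,0)$. We have just shown how to test the validity of a linear inequality on it. Weak membership follows by the ellipsoid method \cite[Chapter 4]{GLS}.
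\end{proof}

\section{Necessary and Sufficient Criteria for Moments}\label{sec:moments}

\subsection{The exact criterion}
By Theorem \ref{thm:three} and duality, the $n$ sets $\Phi(F_k)$ together generate $C_{n,d}$. We now show that the first moments of $z$ select at most $d$ of them.

\begin{theorem}\label{thm:moment}
Let $z_0>0$, and suppose that $m=(z_1,\dots,z_d)/(nz_0)$ satisfies $\|m\|<1$. Put $k_\alpha=\lfloor\kappa_\alpha(m)\rfloor$. Then $z\in C_{n,d}$ if and only if $z$ lies in the conical hull of $\Phi(F_{k_1}\cup\dots\cup F_{k_d})$.
\end{theorem}

\begin{proof}
For $q\in D^d$ let $C(q)$ be the set of $z\in C_{n,d}$ with $z_0=1$ and $z_\alpha=nq_\alpha$ for all $\alpha$. Let $\hat C$ be the intersection of $C(m)$ with $\conv\Phi(F_{k_1}\cup\dots\cup F_{k_d})$. We must show that $\hat C=C(m)$. Both sets are compact and convex. So it suffices to show, for a dense set of $\lambda\in\R^d$, that the minimum of $\sum_\alpha\lambda_\alpha z_{\alpha\alpha}$ on $C(m)$ is attained on $\hat C$. We may therefore assume that $\lambda$ has a unique largest entry, say $\lambda_1$, and that $G$ is invertible.

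The function $\psi(q)=\min_{z\in C(q)}\sum_\alpha\lambda_\alpha z_{\alpha\alpha}$ is finite and convex on $D^d$, so it has a subgradient at the interior point $m$. Thus there is $a\in\R^d$ such that $\psi(q)+na\cdot q$ is minimal at $q=m$. Let $z\in C(m)$ attain $\psi(m)$, and let $Q$ have coefficients $(0,a,\lambda)$. Then $\langle z,Q\rangle=\min Q$, so a probability measure representing $z$ is supported on minimizers of $Q$. If $Q$ is not frustrated, these are constant by Lemma \ref{lem:easy}, and $z\in\hat C$.

Suppose that $Q$ is frustrated. Integrating \eqref{eq:id} and applying Jensen's inequality, we get
\begin{equation}\label{eq:jensen}
\min Q=\langle z,Q\rangle\ge E+n(m-p)^TG(m-p).
\end{equation}
Let $q=(q_1,q')$ be a point of the open ball for which $j=\kappa_1(q)$ is an integer. Let $b(q)\in F_j$ consist of $j$ copies of $(\sqrt{1-\|q'\|^2},q')$ and $n-j$ copies of $(-\sqrt{1-\|q'\|^2},q')$. Its mean is $q$, and \eqref{eq:id} gives
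\begin{equation}\label{eq:b}
Q(b(q))=E+n(q-p)^TG(q-p).
\end{equation}
If $\kappa_1(m)$ is an integer, \eqref{eq:jensen} and \eqref{eq:b} show that $\Phi(b(m))\in\hat C$ attains $\psi(m)$.

Otherwise $\kappa_1$ takes no integer value on the segment from $p$ to $m$. Indeed, an integer value at some $q\ne m$ would give $Q(b(q))<\min Q$. Hence $k_1<\kappa_1(p)<k_1+1$, and all polynomials close to $Q$ have index $k_1$. For any $Q'\in V_{n,d}$ and small $\eta>0$, Theorem \ref{thm:three} now gives
\[
\min Q+\eta\langle z,Q'\rangle=\langle z,Q+\eta Q'\rangle\ge\min_{F_{k_1}}(Q+\eta Q')\ge\min Q+\eta\min_{F_{k_1}}Q'.
\]
So $\langle z,Q'\rangle\ge\min_{F_{k_1}}Q'$ for every $Q'$. By separation $z\in\conv\Phi(F_{k_1})$, and therefore $z\in\hat C$.
\end{proof}

\begin{cor}\label{cor:moment}
With $z$ and $k_\alpha$ as in Theorem \ref{thm:moment}, $z\in C_{n,d}$ if and only if there are
\[
c_r\ge0,\qquad j_r\in\{k_1,\dots,k_d\},\qquad u_r,v_r,w_r\in D^d\qquad(r=1,\dots,2d+1)
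\]
such that, with $l_r=n-1-j_r$ and $S_r=j_ru_r+v_r+l_rw_r$,
\[
z_0=\sum_rc_r,\qquad z_\alpha=\sum_rc_rS_{r,\alpha},\qquad z_{\alpha\alpha}=\sum_rc_r\left(S_{r,\alpha}^2-j_ru_{r,\alpha}^2-v_{r,\alpha}^2-l_rw_{r,\alpha}^2\right).
\]
Consequently there is a semialgebraic set $\mathcal S_d\subset\R^{3d+2}$, depending only on $d$, such that $z\in C_{n,d}$ if and only if $(z,n,k_1,\dots,k_d)\in\mathcal S_d$.
\end{cor}

\begin{proof}
The first statement follows from Carath\'eodory's theorem. The system is polynomial in $n$ and the $k_\alpha$ as well, so the second follows from the Tarski--Seidenberg theorem.
\end{proof}

\subsection{Linear matrix inequalities of arbitrary accuracy}

\begin{theorem}\label{thm:lmi}
For $0<\varepsilon\le1$ there is a convex cone $C'$, described by an LMI of size $O(d^2/\varepsilon^2)$, such that
\begin{equation}\label{eq:sandwich}
C_{n,d}\subseteq C'\qquad\text{and}\qquad((1+\varepsilon)z_0,z_\alpha,z_{\alpha\alpha})\in C_{n,d}\quad\text{for all }z\in C'.
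\end{equation}
\end{theorem}

\begin{proof}
For $\varepsilon\ge1/(n-1)$ we may take the cone given by \eqref{eq:BM}. Assume that $\varepsilon<1/(n-1)$, and put
\[
N_1=\left\lceil\sqrt{2/\varepsilon}\,\right\rceil,\qquad N_2=\left\lceil\sqrt{2/((n-1)\varepsilon)}\,\right\rceil.
\]
Cut $[-1,1]^3$ into congruent boxes $B=\prod_{i=1}^3[b_i,b_i']$, using $N_1$ intervals in the first and third factors and $N_2$ in the second. For a coordinate $\alpha$, an index $k$ and a box $B$, consider the admissible functionals that satisfy
\[
\ell\big((y_{\alpha,i}-b_i)(b_i'-y_{\alpha,i})\big)\ge0,\qquad i=1,2,3.
\]
Let $Z_{\alpha,k,B}$ be the cone of vectors obtained by applying them to the entries of $\Phi|_{F_k}$, and set
\[
C'=\bigcap_{\alpha=1}^d\ \sum_{k,B}Z_{\alpha,k,B}.
\]
This uses $dnN_1^2N_2$ blocks of size $3d+7$. Since $n-1<1/\varepsilon$, we have $nN_2=O(1/\varepsilon)$, and the total size is $O(d^2/\varepsilon^2)$. For each $\alpha$, the sum contains every $\Phi(F_k)$. Hence $C_{n,d}\subseteq C'$ by Theorem \ref{thm:three}.

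Now let $Q\in P_{n,d}$, with $\lambda_1$ largest. Choose a point with vectors $\pm e_1$ and $|s_1|\le1$, so that $s_{11}\le1-n$. Averaging $Q$ over this point and its negative, and using $A_0=Q(0)\ge0$, we get $(n-1)\lambda_1^+\le A_0$. Let $\ell$ be one of the functionals defining $Z_{1,k,B}$, with $\ell(1)=1$. The box conditions give $\Var y_{1,i}\le(b_i'-b_i)^2/4$. By Lemma \ref{lem:var},
\[
\ell(Q_k)\ge-\lambda_1^+\left(\frac{n-1}{N_1^2}+\frac1{N_2^2}\right)\ge-\varepsilon(n-1)\lambda_1^+\ge-\varepsilon A_0.
\]
Thus $\langle z,Q\rangle+\varepsilon z_0A_0\ge0$ for all $z\in C'$ and $Q\in P_{n,d}$. The second part of \eqref{eq:sandwich} follows by duality.
\end{proof}

\begin{prop}\label{prop:lower}
Fix $d$ and $r$. If $n$ is large enough, no cone $C'$ described by an LMI of size at most $r$ satisfies \eqref{eq:sandwich} with $\varepsilon\le1/(4n)$.
\end{prop}

\begin{proof}
Let $n\ge4$, and suppose that $C'$ satisfies \eqref{eq:sandwich}. For $|t|\le\sqrt n$ let $z(t)$ have $z_0=1$, $z_1=t$, $z_{11}=t^2-n+\frac12$, and all other entries zero. If $t$ is an integer of the same parity as $n$, then $z(t)\in C_{n,d}$. To see this, use vectors $\pm e_1$ and let $s_1$ equal $t-2$, $t$, $t+2$ with probabilities $\frac1{16},\frac78,\frac1{16}$.

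If $t$ is an integer of the other parity, consider $Q=s_{11}-2ts_1+t^2+n-1$. It equals $(s_1-t)^2-1\ge0$ when all first coordinates are $\pm1$, so $Q\in P_{n,d}$. But
\[
\langle z(t),Q\rangle+\varepsilon A_0=-\tfrac12+\varepsilon(t^2+n-1)<0,
\]
so $z(t)\notin C'$. Hence $\{t:|t|\le\sqrt n,\ z(t)\in C'\}$ has at least $\lfloor\sqrt n\rfloor$ connected components.

An LMI of size $r$ needs at most $r(r+1)/2$ auxiliary variables. So these subsets of $\R$ belong to one semialgebraic family, whose parameters are $n$ and the coefficients of the LMI. The number of components in such a family is bounded \cite{BCR}.
\end{proof}

\section{A Physical Example}\label{sec:phys}

Let $d=3$, and let $J_1,J_2,J_3$ be the components of the total spin of $n$ qubits. The values $\langle J_\alpha\rangle$ and $\langle J_\alpha^2\rangle$ are attained by a separable state exactly when
\[
z=\big(1,\ 2\langle J_\alpha\rangle,\ 4\langle J_\alpha^2\rangle-n\big)\in C_{n,3}.
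\]
Corollary \ref{cor:moment} therefore detects all entanglement that these six numbers can reveal. We work out the unpolarized case $\langle J_\alpha\rangle=0$. For even $n$, condition \eqref{eq:BM} is then exact \cite{TKGB2}. For odd $n$, define a continuous symmetric function $g$ on $\R^2$ by setting, for $\lambda\ge\lambda'$,
\[
g(\lambda,\lambda')=
\begin{cases}
-n\lambda'&\text{if }\lambda+(n-1)\lambda'\le0,\\[4pt]
\lambda+\lambda'-\dfrac{2\lambda\lambda'}{\lambda+\lambda'+\sqrt{\lambda^2+(n-1)\lambda\lambda'+\lambda'^2}}&\text{if }-\dfrac{\lambda}{n-1}<\lambda'<0,\\[12pt]
\lambda+\dfrac{\lambda'^2}{\lambda+(n-2)\lambda'}&\text{if }\lambda'\ge0\text{ and }\lambda>0.
\end{cases}
\]

\begin{prop}\label{prop:odd}
Let $n\ge3$ be odd and $d\ge2$. A vector $z$ with $z_0=1$ and $z_1=\dots=z_d=0$ lies in $C_{n,d}$ if and only if
\[
\sum_\alpha\lambda_\alpha z_{\alpha\alpha}\ge-(n-1)\max_{\alpha\ne\beta}g(\lambda_\alpha,\lambda_\beta)\qquad\text{for all }\lambda\in\R^d.
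\]
Each of these inequalities is attained.
\end{prop}

\begin{proof}
Averaging over $\x\mapsto-\x$ removes the first moments. So it suffices to show that the right side is the minimum of $Q=\sum_\alpha\lambda_\alpha s_{\alpha\alpha}$. By continuity we may assume that $\lambda_1>\dots>\lambda_d$. Write $n=2k+1$.

We first show that the minimum is attained in a coordinate plane. If $Q$ is not frustrated, then $\lambda_1+(n-1)\lambda_d\le0$, and Lemma \ref{lem:easy} gives the minimizer $(e_d,\dots,e_d)$, with value $n(n-1)\lambda_d$. Otherwise $p=0$ and the index is $k$. Choose unit vectors $u,v,w$ minimizing \eqref{eq:Qk} with as few nonzero $y_\alpha$ as possible. The Lagrange equations say that $H_\alpha y_\alpha=0$, where $H_\alpha=\lambda_\alpha W+M$ and $M$ is diagonal. On all triples of unit vectors,
\[
Q_k=-\operatorname{tr}M+\sum_\alpha y_\alpha^TH_\alpha y_\alpha .
\]
Rescaling the $y_\alpha$ while keeping $u,v,w$ of unit length therefore does not change $Q_k$. By minimality, the nonzero vectors $(u_\alpha^2,v_\alpha^2,w_\alpha^2)$ are linearly independent.

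Suppose that there are three of them. Then any small change in one of these $y_\alpha$ can be followed by a rescaling that restores unit lengths. Hence the three corresponding matrices $H_\alpha$ are positive semidefinite. The middle one is a proper convex combination of the other two, so its null vector $y_\alpha$ is annihilated by both, and hence by $W$. This is impossible, since $\det W=(n-1)k^2$. So at most two $y_\alpha$ are nonzero.

It remains to treat the frustrated case with $d=2$. By scaling, let $\Lambda=\diag(1,t)$ with $-\frac1{2k}<t<1$. For unit vectors $u,v,w$, write $u+w=re$ with $\|e\|=1$, $e\perp u-w$ and $0\le r\le2$. Put
\[
\tau=e^T\Lambda e\in[t,1],\qquad b=\|\Lambda e\|=\sqrt{(1+t)\tau-t},\qquad D=2(k-1)\tau+1+t>0.
\]
Since $u^T\Lambda u+w^T\Lambda w=\frac12\big(r^2\tau+(4-r^2)(1+t-\tau)\big)$, we obtain
\[
\frac{Q_k}{2k}=\frac D4r^2+r\,v^T\Lambda e+\tau-1-t\ \ge\ f(\tau):=\tau-1-t-\frac{b^2}{D}.
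\]
Equality is attainable whenever $b\le D$, by taking $v^T\Lambda e=-b$ and $r=2b/D$. Moreover $f'(\tau)=1-\Delta/D^2$, where $\Delta=1+2kt+t^2>t^2$. In particular $f$ is convex.

If $t\ge0$, then $D^2-\Delta=2(k-1)t(1+2kt)\ge0$ at $\tau=t$. So the minimum of $f$ is at $\tau=t$, where $b=t\le D$ and $f=-g(1,t)$. If $t<0$, take $\tau=t/(1+t+\sqrt\Delta)\in(t,0)$. There $D=\sqrt\Delta$, so $f'=0$. Also $b^2=-\tau\sqrt\Delta\le D^2$, and $f=2\tau-1-t=-g(1,t)$.
\end{proof}

\begin{example}
Take $\lambda=(1,t,t)$ with $0\le t\le1$. Since $g(1,t)\ge g(t,t)$, every separable state of an odd number $n\ge3$ of qubits satisfies the sharp inequality
\begin{equation}\label{eq:new}
\langle J_1^2\rangle+t\,\langle J_2^2+J_3^2\rangle\ \ge\ \frac{nt}2+\frac{(1-t)\big(1+(n-1)t\big)}{4\big(1+(n-2)t\big)}.
\end{equation}
The inequalities of \cite{TKGB1,BM} give only the first term on the right.

The extra term detects new entangled states. Mix joint eigenstates of $J_1$ and the total spin so that $J_1=\pm\frac12$ with equal probability. Using total spins $\frac12$ and $\frac n2$, we can arrange that $\langle J_2^2+J_3^2\rangle=\frac n2-\frac14$. This state has $z_\alpha=0$, $z_{11}=1-n$ and $z_{22}=z_{33}=-\frac12$. It satisfies \eqref{eq:BM}, yet it violates \eqref{eq:new} for every $0<t<1$.
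\end{example}

\end{document}
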